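\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{que}[lem]{Question}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\x{\mathfrak{x}}
\def\OO{\mathfrak{o}}
\def\SL{\mathsf{SL}}
\def\GL{\mathsf{GL}}
\def\PSL{\mathsf{PSL}}
\def\PGL{\mathsf{PGL}}
\def\Sp{\mathsf{Sp}}
\def\Lin{\mathrm{Lin}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\tr{\mathrm{tr}}
\def\val{\mathrm{val}}

\numberwithin{equation}{section}

\begin{document}

\title[The Markoff group modulo prime powers]
{The Markoff group modulo prime powers and the $p$-adic monodromy of character varieties}
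\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the permutation group that the Markoff group induces on Markoff triples modulo $p^n$, for $p$ large. We determine the kernel of its reduction modulo $p$ exactly when $n<p$, and up to an index of lower order for all $n$. We prove a similar asymptotic result for mapping class groups of closed surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Markoff triples}
Let $M$ be the affine surface $x^2+y^2+z^2=xyz$. The Markoff group is generated by the permutations of the coordinates and by the involution $(x,y,z)\mapsto(x,y,xy-z)$. It preserves the form
\[
\omega=\frac{dx\wedge dy}{2z-xy}
\]
up to sign. Let $\Gamma$ be the subgroup of index $2$ that preserves $\omega$. It is the image of the mapping class group $\SL_2(\Z)$ of the punctured torus.

Fix a prime $p\geq5$. The four sign changes $(\pm x,\pm y,\pm z)$ with an even number of minus signs act freely on the points of $M(\Z/p^n\Z)$ that are non-zero modulo $p$. Let $Y_n$ be the quotient, and set $Y=Y_1$. One has $|Y|=p(p\pm3)/4$ for $p\equiv\pm1\pmod4$. We write $\Gamma_n$ for the permutation group that $\Gamma$ induces on $Y_n$, and $\Gamma_n^0$ for the kernel of $\Gamma_n\to\Gamma_1$.

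\subsection{Symplectic permutations}
Each point $P\in Y$ has a completed local ring $R_P\simeq\Z_p[[x_1,x_2]]$, and the fiber of $Y_n\to Y$ above $P$ is $\Hom(R_P,\Z/p^n\Z)$. Let $S_P$ be the group of automorphisms of $R_P$ that preserve $\omega$. The product $\prod_PS_P$ acts on $Y_n$; we call $W_n$ the resulting permutation group. Then
\[
\Gamma_n^0\subset W_n,
\]
and the problem is to compare these two groups.

\subsection{The Markoff group modulo $p^n$}
The hypothesis of the next theorem is conjectured to hold for all $p$. It is known for $p$ large by the work of Bourgain, Gamburd and Sarnak and of Chen~\cite{BGS,Chen}, and $p>10^{393}$ suffices~\cite{EFLMT}.

\begin{thmA}
Let $p\geq7$ be a prime such that the Markoff group acts transitively on $Y$. Then,
\begin{enumerate}[\rm(1)]
\item $\Gamma^0_n=W_n$ for $2\leq n\leq p-1$, and this group has order
\[
\Big((p^2-1)\,p^{\binom{n+3}{3}-n-5}\Big)^{|Y|};
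\]
\item as $n$ goes to $+\infty$, one has $\log_p[W_n:\Gamma_n^0]=O(n^2)$, whereas
\[
\Big(1-\frac1p\Big)^3\,\frac{|Y|\,n^3}{6}-O(n^2)\;\leq\;\log_p|\Gamma_n|\;\leq\;\frac{|Y|\,n^3}{6}+O(n^2);
\]
\item the index $[W_n:\Gamma_n^0]$ nevertheless goes to $+\infty$ with $n$.
\end{enumerate}
\end{thmA}

So the elements of $\Gamma$ that act trivially on $Y$ are dense in a closed subgroup of $\prod_PS_P$ that has Hausdorff dimension $1$, in the sense of~\cite{BS}, but is not open.

The main tool is Theorem~B (Section~\ref{sec:formal}). It is a non-linear analogue of Serre's lemma on closed subgroups of $\SL_2(\Z_p)$: a group of symplectic automorphisms is large as soon as its $2$-jets modulo $p$ are. Assertion~(3) comes from Hilbert symbols (Theorem~C, Section~\ref{sec:hilbert}). Both results hold in every dimension. They give the size of the $p$-adic monodromy group of the $\SL_2$-character variety of a closed surface, at almost every point modulo $p$ (Theorem~D, Section~\ref{sec:closed}).

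Sarnak asked which permutation group the Markoff group generates modulo a prime (see~\cite{CGMP}). The expected answer on $Y$ is the alternating or the symmetric group~\cite{CGMP,MP}, and Meiri and Puder proved this for a set of primes of density one~\cite{MP}. Theorem~A addresses the same question for prime powers. To our knowledge, only transitivity was known in that case; it was announced by Bourgain, Gamburd and Sarnak, and Jang gave a proof in~\cite{Jang}. The $p$-adic results of Cantat and Jang~\cite{CJ} and of Salehi Golsefidy and Tamam~\cite{GT} also concern the closures of orbits, rather than the closure of the group. Over the complex numbers, the closest result is the computation of the Malgrange pseudo-group by Cantat and Loray~\cite{CL}.

We use two existing techniques. The first is the comparison of Dehn twists with Hamiltonian flows, due to Goldman and to Goldman and Xia~\cite{Go86,GX}. The second is the replacement of an iterate by a $p$-adic flow~\cite{Poonen,CX}, which is applied to Markoff surfaces in~\cite{CJ,Jang}.

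\section{Symplectic automorphisms of the formal polydisk}\label{sec:formal}

In this section, $p\geq5$ and $d\geq1$ are fixed. We give a criterion for a closed group of symplectic automorphisms to be large.

\subsection{Congruence quotients}
Set $R=\Z_p[[x_1,\dots,x_{2d}]]$, $\x=(x_1,\dots,x_{2d})$ and $\m=(p,\x)$. Let $\omega$ be a closed $2$-form with coefficients in $R$ that is non-degenerate modulo $\m$, and let $\omega_0$ be its constant term. Let $S$ be the profinite group of automorphisms of $R$ that preserve $\omega$. We view its elements as maps $x\mapsto g(x)$. They act on
\[
B=(p\Z_p)^{2d}\qquad\text{and}\qquad B_n=\Hom(R,\Z/p^n\Z)=(p\Z/p^n\Z)^{2d}.
\]
Let $S[n]$ be the kernel of the action of $S$ on $R/\m^n$. For a subgroup $G$ of $S$, we denote by $G(n)$ its image in $S/S[n]$.

\begin{lem}\label{lem:points}
The kernel of the action of $S$ on $B_n$ contains $S[n]$ and is contained in $S[n']$, where $n'=\lceil n(1-1/p)\rceil$. In particular, it equals $S[n]$ if $n\leq p-1$.
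\end{lem}

\begin{proof}
The first inclusion is clear. For the second, let $F\in R$ map $B$ into $p^n\Z_p$. Expand $F(pu)=\sum_Ib_I\,(u)_I$ in falling factorials. Then $b_I\in p^{|I|}\Z_p$, and the Mahler coefficient $I!\,b_I$ is in $p^n\Z_p$. Since $\val(I!)\leq|I|/(p-1)\leq\val(b_I)/(p-1)$, we get $\val(b_I)\geq n'$. So the coefficients of $F(pu)$ are divisible by $p^{n'}$, which means that $F\in\m^{n'}$. Apply this to the components of $g(x)-x$.
\end{proof}

\subsection{Rich subgroups}
Modulo $p$, every element of $S$ fixes the origin. Its linear part gives a homomorphism
\[
\Lin\colon S\to\Sp(V),\qquad V=\F_p^{2d},
\]
whose kernel $S^+$ is a pro-$p$ group. For $G\subset S$, set $G^+=G\cap S^+$.

Modulo $p$, an element $g$ of $S^+$ is of the form $x+\xi(x)+\cdots$, where $\xi$ is a quadratic vector field that preserves $\omega_0$. As $p\geq5$, $\xi$ is the Hamiltonian field of a unique cubic form $q(g)$. The map
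\[
q\colon S^+\to\Sym^3V^*
\]
is a homomorphism, and it is equivariant for the action of $S$ by conjugation. In particular,
\begin{equation}\label{eq:commutator}
q(g\sigma g^{-1}\sigma^{-1})=2q(g)\qquad\text{if } g\in S^+\text{ and }\Lin(\sigma)=-1.
\end{equation}
We say that a closed subgroup $G$ of $S$ is \textbf{rich} if $\Lin(G)=\Sp(V)$ and $q(G^+)\neq0$.

\begin{lem}\label{lem:cubics}
If $G$ is rich, then $q(G^+)=\Sym^3V^*$.
\end{lem}

\begin{proof}
Take $H\neq0$ in $q(G^+)$. Since $p>3$, there is $v\in V$ with $H(v)\neq0$. The transvection $T\colon u\mapsto u+\omega_0(v,u)v$ satisfies $(T^*-1)^3H=6H(v)\,\omega_0(v,\cdot)^3$. The cubes of non-zero linear forms make up one orbit of $\Sp(V)$, and they span $\Sym^3V^*$.
\end{proof}

\subsection{A lifting theorem}
For $n\geq2$, set
\[
Q(n)=p^{2d(n-1)}\;\big|\Sp_{2d}(\Z/p^{n-1}\Z)\big|\prod_{3\leq|I|\leq n}p^{\,n+1-|I|},
\]
where $I=(I_1,\dots,I_{2d})$ runs over multi-indices. The sum of $n+1-|I|$ over all $I$ with $|I|\leq n$ is $\binom{n+2d+1}{2d+1}$. Hence $\log_pQ(n)=n^{2d+1}/(2d+1)!+O(n^{2d})$.

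\begin{thmB}
Let $G$ be a rich subgroup of $S$. Then,
\begin{enumerate}[\rm(1)]
\item both $\log_p|G(n)|$ and $\log_p|S(n)|$ are equal to $\dfrac{n^{2d+1}}{(2d+1)!}+O(n^{2d})$; in particular, $\log_p[S(n):G(n)]=O(n^{2d})$;
\item if $G$ has no fixed point in $B_2$, then $G(n)=S(n)$ for $2\leq n\leq p-1$, and this group has order $Q(n)$.
\end{enumerate}
\end{thmB}

The group $G$ need not fix a point of $B$. So we first look for a point with a large stabilizer.

\begin{lem}\label{lem:basepoint}
If $G$ is rich, the stabilizer in $G$ of some point of $B$ is rich. If moreover $G$ has no fixed point in $B_2$, then $G$ acts transitively on every $B_n$.
\end{lem}

\begin{proof}
We construct compatible points $a_j\in B_j$ whose stabilizers $G_j$ are rich. We start with the unique point of $B_1$.

The lifts of $a_j$ to $B_{j+1}$ form an affine space under $V$. The group $G_j$ acts on it by affine maps with linear part $\Lin$. So $G_j^+$ acts by translations, through an equivariant homomorphism $\theta_j\colon G_j^+\to V$. As $V$ is irreducible, there are two cases.

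If $\theta_j=0$, the action factors through $\Sp(V)$. The central element $-1$ has a unique fixed point $a_{j+1}$, and then $G_{j+1}=G_j$.

If $\theta_j$ is onto, let $a_{j+1}$ be any lift. Then $G_j=G_j^+G_{j+1}$, so $\Lin(G_{j+1})=\Sp(V)$. Moreover, $q$ does not vanish on $G_{j+1}^+=\ker\theta_j$. Otherwise, by Lemma~\ref{lem:cubics}, $\Sym^3V^*$ would be a quotient of $V$, which has smaller dimension.

By compactness and Lemma~\ref{lem:cubics}, the group $\bigcap_jG_j$ is rich. It is the stabilizer of the point $a=\lim a_j$.

Now assume that $G$ has no fixed point in $B_2$, so that $\theta_1\neq0$. Take $g\in G_j^+$ with $\theta_j(g)\neq0$. Taylor's formula gives
\[
g(a+p^ju)=a+p^j\big(u+v+p\,\Phi(u)\big),
\]
where $v$ lifts $\theta_j(g)$, $\Phi$ has integral coefficients, and $\Phi$ is a polynomial of degree at most $2$ modulo $p$. As $p\geq5$, the sum $\sum_{i=0}^{p-1}\Phi(iv)$ vanishes modulo $p$. Therefore $g^p(a)\equiv a+p^{j+1}v\pmod{p^{j+2}}$, and $\theta_{j+1}\neq0$. So every $\theta_j$ is onto, and the transitivity follows.
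\end{proof}

For a multi-index $I\neq0$, set
\[
v(I)=\min_j\val(I_j),\qquad e(I)=\min_j\val(I_j+1).
\]
Both vanish if $|I|\leq p-1$. For $k\geq1$, at most $(2n/p^k)^{2d}$ multi-indices with $0<|I|\leq n$ satisfy $v(I)\geq k$, and the same holds for $e(I)$. Thus
\begin{equation}\label{eq:defect}
\sum_{0<|I|\leq n}\big(v(I)+e(I)\big)=O(n^{2d}).
\end{equation}

\begin{proof}[Proof of Theorem B]
We choose coordinates in which the point given by Lemma~\ref{lem:basepoint} is the origin and $\omega_0$ is the standard form. Let $G^0$ be the stabilizer of the origin. We write $X_H$ for the Hamiltonian field of $H$ with respect to $\omega_0$.

\smallskip
\noindent\textbf{Step 1}.-- \emph{An upper bound for $|S(n)|$.}

For $2\leq m\leq n+1$, let $\Delta_m\subset S(n)$ be the subgroup defined by $g(x)\equiv x$ modulo $\m^n+\x^{m-1}$. Then $\Delta_2$ is the stabilizer of the origin of $B_n$, the quotient $\Delta_2/\Delta_3$ embeds in $\Sp_{2d}(\Z/p^{n-1}\Z)$, and $\Delta_{n+1}$ is trivial.

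Let $3\leq m\leq n$ and $r=n+1-m$. An element of $\Delta_m$ satisfies $g(x)\equiv x+\xi(x)$ modulo $\m^n+\x^m$, where $\xi$ is homogeneous of degree $m-1$ and is well defined modulo $p^r$. The map $g\mapsto\xi$ is a homomorphism with kernel $\Delta_{m+1}$. Reduce the equation $g^*\omega=\omega$ modulo $\m^{n-1}$ and take its part of degree $m-2$. This shows that the $1$-form $\iota_\xi\omega_0$ is closed modulo $p^r$.

Write this form as $\sum c_{I,j}\,x^I\,dx_j/x_j$, where $|I|=m$ and $I_j>0$. It is closed if and only if $I_ic_{I,j}=I_jc_{I,i}$ for all $I$, $i$, $j$. Fix $I$, and pick $i$ with $\val(I_i)=v(I)$. Once $c_{I,i}$ is chosen, each of the other $c_{I,j}$ takes at most $p^{v(I)}$ values. Hence
\begin{equation}\label{eq:upper}
|S(n)|\leq Q(n)\prod_{3\leq|I|\leq n}p^{(2d-1)v(I)}.
\end{equation}

\smallskip
\noindent\textbf{Step 2}.-- \emph{The leading terms of $G^0$.}

For $p\geq5$, a closed subgroup of $\Sp_{2d}(\Z_p)$ that maps onto $\Sp_{2d}(\F_p)$ is the whole group~\cite[Lemme~1]{Serre}. So the derivative at the origin maps $G^0$ onto $\Sp_{2d}(\Z_p)$.

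For $m\geq3$, let $\Lambda_m$ be the set of forms $H\in\Z_p[x]$ of degree $m$ such that some $g\in G^0$ satisfies
\[
g(x)\equiv x+X_H(x)\pmod{\x^m}.
\]
It is a closed subgroup, hence a $\Z_p$-module. The leading term of a commutator is, up to sign, the bracket of the leading terms. So $\Lambda=\bigoplus_m\Lambda_m$ is stable under the Poisson bracket.

Let $\sigma\in G^0$ have derivative $-1$ at the origin. For $g\in(G^0)^+$, the commutator $g\sigma g^{-1}\sigma^{-1}$ has derivative $1$. By Equation~\eqref{eq:commutator} and Lemma~\ref{lem:cubics}, $\Lambda_3$ maps onto $\Sym^3V^*$. By Nakayama's lemma, $\Lambda_3$ contains all cubic forms. Lemma~\ref{lem:lie} in the appendix then gives
\begin{equation}\label{eq:leading}
p^{e(I)}x^I\in\Lambda\qquad\text{for all }|I|\geq3.
\end{equation}

\smallskip
\noindent\textbf{Step 3}.-- \emph{A lower bound for $|G(n)|$.}

Modulo $p^r$, the form $d(p^{e(I)}x^I)$ has order at least $p^{r-e(I)-v(I)}$, and distinct $I$ involve distinct coefficients $c_{I,j}$. Let $o_n$ be the size of the $G$-orbit of the origin in $B_n$. Intersecting $G(n)$ with the groups $\Delta_m$, we obtain
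\begin{equation}\label{eq:lower}
|G(n)|\geq\frac{o_n}{|B_n|}\;Q(n)\prod_{3\leq|I|\leq n}p^{-e(I)-v(I)}.
\end{equation}
Assertion~(1) follows from~\eqref{eq:defect}, \eqref{eq:upper} and~\eqref{eq:lower}. In the setting of Assertion~(2), Lemma~\ref{lem:basepoint} gives $o_n=|B_n|$, and the two bounds read $|S(n)|\leq Q(n)\leq|G(n)|$.
\end{proof}

\section{From Dehn twists to Hamiltonian flows}\label{sec:twists}

\subsection{Deformation rings}\label{par:deformation}
Let $\Sigma$ be either a closed oriented surface of genus $g\geq2$, or the punctured torus, in which case $g=1$. Let $F$ be the free group on standard generators $a_1,b_1,\dots,a_g,b_g$, and set $w=\prod_i[a_i,b_i]$. Every mapping class of $\Sigma$ is induced by an automorphism of $F$ that fixes $w$.

By a \textbf{representation}, we mean a homomorphism $\rho$ from $F$ to $\SL_2$ such that $\rho(w)=1$ in the closed case, and $\tr\,\rho(w)=-2$ for the punctured torus. We set $t_c=\tr\,\rho(c)$. For the punctured torus, $(t_{a_1},t_{b_1},t_{a_1b_1})$ identifies the variety of characters with $M$, and every non-zero point of $M(\F_p)$ comes from an absolutely irreducible representation over $\F_p$ (see~\cite[\S5.2]{Chen}).

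Let $p\geq5$, and let $\bar\rho$ be an absolutely irreducible representation over $\F_p$. We use the following standard facts.
\begin{enumerate}[(a)]
\item The universal deformation ring $R$ of $\bar\rho$ is a power series ring over $\Z_p$ in $2d$ variables, where $d=3g-3$ in the closed case and $d=1$ otherwise~\cite{Mazur}. It is topologically generated by the $t_c$, and two lifts with the same traces are conjugate~\cite{Carayol}. For the punctured torus, $R$ is the completed local ring of $M$.
\item The cup product and the trace form define a symplectic form $\omega$ on $R$, which mapping classes preserve~\cite{Go84}. On $M$ it is the form of the introduction, up to a constant unit.
\end{enumerate}
We keep the notation of Section~\ref{sec:formal} for $(R,\omega)$. The stabilizer of the character of $\bar\rho$ in the mapping class group maps to $S$. We denote by $G_{\bar\rho}$ the closure of its image, and we call it the \textbf{$p$-adic monodromy group} at $\bar\rho$.

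\subsection{Twisting}\label{par:twisting}
From now on, a curve is a non-separating simple closed curve. Up to a mapping class, two curves $a$, $b$ that meet once are the generators $a_1$, $b_1$. Let $A$ and $A'$ be their images in the universal representation, and set $t=t_a$.

Assume that $t\neq\pm2$ at $\bar\rho$. Let $\OO$ be the unramified quadratic extension of $\Z_p$. There is $\lambda\in R\otimes\OO$ with $\lambda+\lambda^{-1}=t$. Set $\delta=\lambda-\lambda^{-1}$ and
\begin{equation}\label{eq:umu}
u_\mu=\frac{\mu+\mu^{-1}}2+\frac{\mu-\mu^{-1}}{2}\cdot\frac{2A-t}{\delta}.
\end{equation}
This matrix commutes with $A$ and has eigenvalues $\mu^{\pm1}$, and $u_\lambda=A$.

Replacing $A'$ by $A'u_\mu$ defines an action of the multiplicative group on the representations with a chosen eigenvalue $\lambda\neq\pm1$. It transforms a polynomial $f$ in the traces into a finite sum $\sum_kf_k\mu^k$. Its infinitesimal generator $D$ satisfies $D^jf=\sum_kk^jf_k$. The Dehn twist $T_a$ is obtained for $\mu=\lambda$. By Goldman's theorem~\cite{Go86}, twisting along $a$ is the Hamiltonian flow of $t$. More precisely, after scaling $\omega$ by a constant unit,
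\begin{equation}\label{eq:goldman}
D=\frac2\delta\,\{t,\cdot\},\qquad\text{and in particular}\qquad\{t_a,t_b\}=t_{ab}-\tfrac12\,t_at_b .
\end{equation}

Set $N=p^2-1$. Then $T_a^N$ fixes $\bar\rho$. Let $\n$ be the maximal ideal of $\bar R=R\otimes\F_{p^2}$. In $\bar R$, write $\lambda^N=1+\eta$ with $\eta\in\n$, and set
\[
\ell_a=\eta-\eta^2/2+\eta^3/3.
\]
Since $dt=\delta\,d\lambda/\lambda$ and $N\equiv-1\pmod p$, we have
\begin{equation}\label{eq:dl}
d\ell_a\equiv-\,dt/\delta\pmod{\n^3}.
\end{equation}

\begin{lem}\label{lem:twist}
On $\bar R/\n^3$, the derivation $\nu_a=-\{\ell_a^2,\cdot\}$ satisfies $\nu_a^3=0$, and $T_a^N$ acts by $1+\nu_a+\nu_a^2/2$. On the cotangent space at $\bar\rho$, $T_a^N$ acts by
\begin{equation}\label{eq:transvection}
df\longmapsto df-\frac{2\,\{t_a,f\}}{t_a^2-4}\;dt_a .
\end{equation}
\end{lem}

\begin{proof}
Modulo $\n^3$ we have $\lambda^{Nk}\equiv1+k\ell_a+k^2\ell_a^2/2$. So $T_a^N$ maps $f$ to
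\[
\sum_kf_k\lambda^{Nk}\equiv f+\ell_aDf+\tfrac12\,\ell_a^2D^2f .
\]
By~\eqref{eq:goldman} and~\eqref{eq:dl}, $\ell_aD=\nu_a$ on $\bar R/\n^3$. Since $D\ell_a=0$, we get $\nu_a^j=\ell_a^jD^j$. The lemma follows.
\end{proof}

\subsection{A criterion for richness}
For two curves $a$ and $b$ that meet once, set
\begin{equation}\label{eq:h}
h(a,b)=\frac{(2t_{ab}-t_at_b)^2}{(t_a^2-4)(t_b^2-4)}=1+\frac{4\,(t_{[a,b]}-2)}{(t_a^2-4)(t_b^2-4)}.
\end{equation}
The second equality is Fricke's identity $t_{[a,b]}=t_a^2+t_b^2+t_{ab}^2-t_at_bt_{ab}-2$.

\begin{pro}\label{pro:criterion}
Let $\mathcal C$ be a set of curves with the following properties at $\bar\rho$:
\begin{enumerate}[\rm(i)]
\item $t_c\neq\pm2$ for all $c\in\mathcal C$, and the $dt_c$ span the cotangent space;
\item the graph with vertex set $\mathcal C$, in which $c$ and $c'$ are joined if $\{t_c,t_{c'}\}\neq0$, is connected;
\item two curves $a,b\in\mathcal C$ meet once, and $h(a,b)$ has a non-zero differential.
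\end{enumerate}
Then the linear parts of the $T_c^N$, for $c\in\mathcal C$, generate $\Sp(V)$, and $G_{\bar\rho}$ is rich.
\end{pro}

\begin{proof}
Consider a non-zero subspace of the cotangent space that is invariant under the transvections~\eqref{eq:transvection}. By (i), some $dt_c$ is not orthogonal to it, so it contains this $dt_c$. By (ii), it contains all of them. Thus the transvections act irreducibly. By a theorem of McLaughlin~\cite{McL}, an irreducible subgroup of $\SL(V)$ generated by transvections over $\F_p$, with $p$ odd, is $\SL(V)$ or a symplectic group. So they generate $\Sp(V)$.

Suppose that $G_{\bar\rho}$ is not rich. Then it acts on $\bar R/\n^3$ through $\Sp(V)$. Take $\sigma\in G_{\bar\rho}$ with $\Lin(\sigma)=-1$. On $\bar R/\n^3$, it is an involution that commutes with $T_a^N$, hence with $\nu_a=(T_a^N-1)-(T_a^N-1)^2/2$.

Choose coordinates on $\bar R$ such that $\sigma(x_i)\equiv-x_i\pmod{\n^3}$. Since $\sigma$ preserves $\omega$, the coefficients of $\omega$ have no linear terms. Since $\sigma$ commutes with $\nu_a$, the functions $\nu_a(x_i)$ have no quadratic terms. Therefore $\ell_a^2$ has no cubic term. As $d\ell_a\neq0$ at the origin, $\ell_a$ has no quadratic term. The same holds for $\ell_b$, so $\{\ell_a,\ell_b\}$ has no linear term. But~\eqref{eq:goldman} and~\eqref{eq:dl} give $4\{\ell_a,\ell_b\}^2\equiv h(a,b)\pmod{\n^3}$. This contradicts (iii).
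\end{proof}

\section{Hilbert symbols}\label{sec:hilbert}

We now show that twisting by a constant never belongs to the monodromy group. The obstruction is a lifting invariant, of the kind used for finite groups in~\cite{DT}. We evaluate it at points with values in ramified extensions of $\Z_p$.

\begin{thmC}
Assume that $t_a\neq\pm2$ and $dt_a\neq0$ at $\bar\rho$, for some curve $a$. Then $G_{\bar\rho}$ has infinite index in $S$.
\end{thmC}

\begin{proof}
We use the notation of Section~\ref{par:twisting}, with $a=a_1$. Choose $\delta_0\in\OO^\times$ with the same residue as $\delta$ and with $\delta_0^2\in\Z_p$. Then $\delta/\delta_0$ is in $R$ and is a function of $t$.

For $s\in\Z_p$, set $\mu=\exp(ps\delta_0)$. The matrix $u_\mu$ has entries in $R$ and is congruent to $1$ modulo $p$. Twisting by $u_\mu$ defines the automorphism $\tau_s=\exp(ps\delta_0D)$ of $R$. It preserves $\omega$, by Equation~\eqref{eq:goldman} and because $dt/\delta$ is closed. Since $s\mapsto\tau_s$ is a homomorphism, it suffices to prove that $\tau_s\in G_{\bar\rho}$ implies $s=0$. So we assume that $\tau_s\in G_{\bar\rho}$.

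\smallskip
\noindent\textbf{Step 1}.-- \emph{An invariant of $G_{\bar\rho}$.}

Let $m$ be a power of $p$ and let $Z$ be the group of $m$-th roots of unity. Set $K_0=\OO[1/p]$ and $K=K_0(Z)$. Let $\OO_K$ be the valuation ring of $K$, and $(\cdot,\cdot)$ its Hilbert symbol with values in $Z$. There is a central extension of locally compact groups
\[
1\to Z\to\widetilde{\GL}_2(K)\to\GL_2(K)\to1
\]
in which lifts of $\mathrm{diag}(\alpha,\alpha^{-1})$ and $\mathrm{diag}(\beta,\beta^{-1})$ have commutator $(\alpha,\beta)^2$. It is the restriction of the metaplectic extension of $\SL_3(K)$; see~\cite{Moore} and~\cite[\S\S8, 11]{Milnor}.

For a representation $\rho$ over $K$, choose a lift $\tilde\rho\colon F\to\widetilde{\GL}_2(K)$ and set $\tilde w(\rho)=\tilde\rho(w)$. Since $w$ is a product of commutators, this element does not depend on the lift, and it depends continuously on $\rho$. It does not change if $\rho$ is composed with an automorphism of $F$ that fixes $w$.

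Each point $x\in\Hom(R,\OO_K)$ determines a representation $\rho_x$. The orbit of $\tilde w(\rho_x)$ under conjugation by $\GL_2(\OO_K)$ is compact. By Fact (a) of Section~\ref{par:deformation}, this orbit is unchanged when a mapping class is applied to $x$. By continuity, it is unchanged when an element of $G_{\bar\rho}$ is applied to $x$.

\smallskip
\noindent\textbf{Step 2}.-- \emph{One has $(\lambda(x),\mu)=1$ for all $x\in\Hom(R,\OO_K)$.}

Replacing $A'$ by $A'u_\mu$ multiplies $\tilde w(\rho_x)$ by the commutator of lifts of $u_\mu$ and $A^{-1}$. This commutator is $z=(\lambda(x),\mu)^{\pm2}$. By Step~1, $z\,\tilde w(\rho_x)$ is conjugate to $\tilde w(\rho_x)$. As $m$ is odd, it suffices to show that $z=1$.

In the closed case, $\tilde w(\rho_x)$ is central, so $z=1$.

For the punctured torus, $\rho_x(w)$ has trace $-2$. It is not $-1$: otherwise $A$ and $A'$ would anticommute at $x$, and $\bar\rho$ would correspond to the singular point $(0,0,0)$ of $M$, which we exclude throughout. So the centralizer of $\rho_x(w)$ in $\GL_2(K)$ is $K^\times U$, where $U\simeq K$ is unipotent. Taking commutators with $\tilde w(\rho_x)$ defines a homomorphism $K^\times U\to Z$ whose image contains $z$. It is trivial on $U$, which is divisible. It is trivial on $K^\times$ because, for a scalar matrix, taking commutators defines a homomorphism from the perfect group $\SL_2(K)$ to $Z$. Hence $z=1$.

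\smallskip
\noindent\textbf{Step 3}.-- \emph{Conclusion.}

Since $dt\neq0$ at $\bar\rho$, the value $\lambda(x)$ runs over a full residue class of $\OO_K^\times$. Roots of unity of order prime to $p$ are $m$-th powers. So, by Step~2, $\mu$ pairs trivially with all units of $K$. By local class field theory, $K(\mu^{1/m})/K$ is unramified. Thus $K(\mu^{1/m})$ is an abelian extension of $K_0$.

Let $\iota$ be an automorphism of this extension that acts on $Z$ by inversion. As $m$ is odd, $\iota$ fixes exactly one $m$-th root of $\mu$. The Galois group is abelian, so it fixes this root too. Hence $\mu$ is an $m$-th power in $K_0$. This holds for every power $m$ of $p$, and $\mu\in1+p\OO$. So $\mu=1$ and $s=0$.
\end{proof}

\section{The Markoff surface}

In this section we prove Theorem~A. For $P\in Y$, let $\Gamma_P$ be the stabilizer of $P$ in $\Gamma$, let $G_P$ be the closure of its image in $S_P$, and let $\Lin_P\colon\Gamma_P\to\SL_2(\F_p)$ be the linear part. If $\bar\rho$ represents $P$, then $G_{\bar\rho}$ has index at most $4$ in $G_P$. Let $\Gamma^0$ be the kernel of the action of $\Gamma$ on $Y$, and let $H$ be the closure of its image in $\prod_PS_P$. Then $\Gamma_n^0$ is the image of $H$ in $W_n$.

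On $M$, Equation~\eqref{eq:h} becomes
\begin{equation}\label{eq:hmarkoff}
h(a,b)=1-\frac{16}{\alpha_a\alpha_b},\qquad\text{where }\alpha_c=t_c^2-4.
\end{equation}

\medskip
\noindent\textbf{Step 1}.-- \emph{At every non-zero point $(x,y,z)$ of $M(\F_p)$, some pair of curves satisfies the hypotheses of Proposition~\ref{pro:criterion}. In particular, every $G_P$ is rich.}

\smallskip
We first find curves $a$, $b$ that meet once, with $t_a\neq\pm2$, $t_b\neq\pm2$ and $2t_{ab}\neq t_at_b$. The point is a smooth point of $M$, so one of $2z-xy$, $2x-yz$, $2y-zx$ is non-zero. If no coordinate equals $\pm2$, two of the curves $a_1$, $b_1$, $a_1b_1$ will do.

Otherwise, we may assume that $x=2\varepsilon$ with $\varepsilon=\pm1$. Let $y_k$ be the trace of $b_1a_1^k$. Then $\varepsilon^ky_k$ is an arithmetic progression with difference $\varepsilon z-y$, and the equation of $M$ gives $(\varepsilon z-y)^2=-4$. So there is $k$ with $y_k=0$ and $y_{k+1}^2=-4$. We take $a=b_1a_1^k$ and $b=b_1a_1^{k+1}$, for which $2t_{ab}-t_at_b=-4\varepsilon$.

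Conditions (i) and (ii) hold for $\{a,b\}$, and $(t_a,t_b)$ is a system of local coordinates. By~\eqref{eq:hmarkoff}, the differential of $h(a,b)$ can vanish only if $t_a=t_b=0$. This would force $t_{ab}=0$, so (iii) holds too.

\medskip
\noindent\textbf{Step 2}.-- \emph{The homomorphism $(\Lin_P)_P\colon\Gamma^0\to\prod_{P\in Y}\SL_2(\F_p)$ is onto.}

\smallskip
Let $L_P$ be the kernel of the map $\Gamma^0\to\PSL_2(\F_p)$ induced by $\Lin_P$. We show that each of these maps is onto, and that the $L_P$ are pairwise distinct. By Hall's lemma~\cite{Hall}, $\Gamma^0$ then maps onto the product of the simple groups $\PSL_2(\F_p)$. It also maps onto $\prod_P\SL_2(\F_p)$, because this group is a perfect central extension of that product.

We distinguish points as follows. If $\alpha_a\alpha_b\neq0$ at $P$, then Equation~\eqref{eq:transvection} shows that $\Lin_P(T_a^N)$ and $\Lin_P(T_b^N)$ are unipotent, and that their product has trace $2-h(a,b)$. Every automorphism of $\PSL_2(\F_p)$ is induced by $\PGL_2(\F_p)$. Hence:
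\begin{enumerate}
\item[$(*)$] the pair $(\Lin_P(T_a^N),\Lin_P(T_b^N))$, viewed in $\PSL_2(\F_p)$ up to automorphism, determines the value of $\alpha_a\alpha_b$ at $P$.
\end{enumerate}

\smallskip
$\bullet$ Assume $p\equiv3\pmod4$. Since $-4$ is not a square, no curve has trace $\pm2$ at a point of $Y$. So all the $T_c^N$ are in $\Gamma^0$, and $\Lin_P(\Gamma^0)=\SL_2(\F_p)$ by Step~1.

Suppose that $L_P=L_{P'}$, and write $\alpha_c$ and $\alpha'_c$ for the values at $P$ and $P'$. By $(*)$, $\alpha_a\alpha_b=\alpha'_a\alpha'_b$ whenever $a$ and $b$ meet once. The curves $a$, $b$, $ab$ meet pairwise once, and the Farey graph is connected. So there is a sign $\varepsilon$ with $\alpha'_c=\varepsilon\alpha_c$ for all $c$.

If $\varepsilon=1$, the coordinates of the two points have the same squares. By the equation of $M$ they have the same product, so $P=P'$.

Suppose that $\varepsilon=-1$. The relations $t_{ab}+t_{ab^{-1}}=t_at_b$ and $t_{ab}t_{ab^{-1}}=t_a^2+t_b^2$ give
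\begin{equation}\label{eq:alpha}
\alpha_{ab}+\alpha_{ab^{-1}}=\alpha_a\alpha_b+2\alpha_a+2\alpha_b-8 .
\end{equation}
Adding this equation at $P$ and at $P'$ yields $\alpha_a\alpha_b=8$ for every pair that meets once. So all the $\alpha_c$ take the same value $\alpha$, with $\alpha^2=8$. Then~\eqref{eq:alpha} gives $2\alpha=4\alpha$, a contradiction.

\smallskip
$\bullet$ Assume $p\equiv1\pmod4$, so that $p\geq13$. In this case, Meiri and Puder proved that if the Markoff group is transitive on $Y$, then it acts as the alternating or the symmetric group~\cite[Thm.~1.3]{MP}. The same then holds for $\Gamma$. So $\Gamma_P/\Gamma^0$ is an alternating or symmetric group of degree $|Y|-1$, and $\PSL_2(\F_p)$ is not one of its composition factors. Since $\Lin_P(\Gamma_P)=\SL_2(\F_p)$, we get $\Lin_P(\Gamma^0)=\SL_2(\F_p)$.

If two of the $L_P$ coincide, they are all equal to one group $L$, because $\Gamma$ is $2$-transitive on $Y$. Then $\Gamma$ acts on $\Gamma^0/L$ by conjugation. When $\Gamma^0/L$ is identified with $\PSL_2(\F_p)$ through $\Lin_P$, an element $\gamma$ of $\Gamma_P$ acts as conjugation by $\Lin_P(\gamma)$. So, by $(*)$, the function $(x^2-4)(y^2-4)$ takes a single value on the points of $Y$ where it is non-zero. Let $i\in\F_p$ be a square root of $-1$. The points $(0,1,i)$ and $(0,3,3i)$ give the distinct non-zero values $12$ and $-20$, a contradiction.

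\medskip
\noindent\textbf{Step 3}.-- \emph{The group $H$ contains a product $\prod_PH_P$, where $H_P\subset S_P$ is rich and has no fixed point in $B_2$.}

\smallskip
Fix $P$. Let $H'\subset H$ be the subgroup of elements with trivial linear part at every $P'\neq P$. By Step~2, it is an extension of $\SL_2(\F_p)$ by a pro-$p$ group. Let $H_P$ be the closed subgroup of $H'$ generated by the elements of finite order prime to $p$.

For $P'\neq P$, the image of $H'$ in $S_{P'}$ is a pro-$p$ group, so the image of $H_P$ is trivial. Thus $H_P$ is contained in the factor $S_P$. The group $\SL_2(\F_p)$ is generated by its elements of order prime to $p$, and each of them lifts to an element of $H'$ of the same order. So $\Lin(H_P)=\SL_2(\F_p)$.

By construction, $\Gamma_P$ normalizes $H_P$, so $H_P$ is normal in $G_P$. Apply Equation~\eqref{eq:commutator} with $\sigma\in H_P$ and $g\in G_P^+$. Since $G_P$ is rich, so is $H_P$.

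An element with linear part $-1$ has exactly one fixed point in $B_2$. So a fixed point of $H_P$ in $B_2$ would be unique, hence fixed by $G_P$. Its orbit under the stabilizer of $P$ in the Markoff group would then have at most two elements. But for $p>3$, transitivity of the Markoff group on $Y$ implies transitivity on every $Y_n$~\cite[Thm.~1]{Jang}, so this orbit has $p^2$ elements. Hence $H_P$ has no fixed point in $B_2$.

\medskip
\noindent\textbf{Step 4}.-- \emph{Conclusion.}

\smallskip
We apply Theorem~B, with $d=1$, to the groups $H_P$.

For $2\leq n\leq p-1$ we get $H_P(n)=S_P(n)$, so $\Gamma_n^0=W_n$. By Lemma~\ref{lem:points}, $S_P(n)$ acts faithfully on $B_n$. Thus $|W_n|=Q(n)^{|Y|}$, with
\[
Q(n)=p^{2(n-1)}\cdot(p^2-1)\,p^{3n-5}\cdot\prod_{m=3}^np^{(m+1)(n+1-m)}=(p^2-1)\,p^{\binom{n+3}3-n-5}.
\]
This is Assertion~(1).

For all $n$, Lemma~\ref{lem:points} gives
\[
[W_n:\Gamma_n^0]\leq\prod_P[S_P(n):H_P(n)]
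\quad\text{and}\quad
\prod_P|H_P(n')|\leq|\Gamma_n^0|\leq\prod_P|S_P(n)| .
\]
Assertion~(2) follows.

By Step~1 and Theorem~C, the closed subgroup $G_P$ has infinite index in $S_P$. By Lemma~\ref{lem:points}, the kernels of the actions on the $B_n$ form a decreasing basis of neighborhoods of the identity in $S_P$. So the image of $G_P$ in the permutation group of $B_n$ has an index in the image of $S_P$ that goes to $+\infty$. This index is at most $[W_n:\Gamma_n^0]$, which proves Assertion~(3). \qed

\section{Closed surfaces}\label{sec:closed}

The mapping class group of a closed surface of genus $g$ has dense image in the symplectic group of $H^1(\Sigma,\Z_p)$. The next theorem describes how much of this property survives for cohomology with values in $\SL_2$.

\begin{thmD}
Let $\Sigma$ be a closed surface of genus $g\geq2$. There is a constant $C(g)$ with the following property. For every prime $p\geq5$, all homomorphisms $\bar\rho\colon\pi_1(\Sigma)\to\SL_2(\F_p)$, except for a proportion at most $C(g)/p$, are absolutely irreducible and satisfy
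\begin{enumerate}[\rm(1)]
\item $\log_p|G_{\bar\rho}(n)|=\dfrac{n^{6g-5}}{(6g-5)!}+O(n^{6g-6})$;
\item $\log_p[S(n):G_{\bar\rho}(n)]=O(n^{6g-6})$, so $G_{\bar\rho}$ has Hausdorff dimension $1$ in $S$;
\item $G_{\bar\rho}$ has infinite index in $S$.
\end{enumerate}
\end{thmD}

\begin{proof}
By Theorems~B and~C, it suffices to show that Proposition~\ref{pro:criterion} applies to all but a proportion $O(1/p)$ of the homomorphisms.

View $\Sigma$ as a double cover of the sphere with $2g+2$ branch points. Let $s_0,\dots,s_{2g+1}$ be the standard generators, of order $2$, of the orbifold fundamental group. The elements $\gamma_i=s_0s_i$, for $i\geq1$, generate $\pi_1(\Sigma)$. Over $\Q$, the trace algebra is generated by the traces of the products of at most three of them, with increasing indices. By the identity $t_{uv}+t_{uv^{-1}}=t_ut_v$, it is also generated by the traces of
\[
\gamma_i=s_0s_i,\qquad\gamma_i^{-1}\gamma_j=s_is_j,\qquad\gamma_i\gamma_j^{-1}\gamma_k=s_0s_is_js_k\qquad(i<j<k).
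\]
Each of these elements lifts a simple loop around two or four branch points, so it is a non-separating simple closed curve.

Any two curves are joined by a chain in which consecutive curves meet once~\cite[\S4.1]{FM}. So we can enlarge this family to a finite set $\mathcal C$ that contains $a_1$ and $b_1$ and is connected for the relation of meeting once.

Now impose the following conditions on a representation:
\begin{itemize}
\item it is absolutely irreducible;
\item $t_c\neq\pm2$ for $c\in\mathcal C$, and the $dt_c$ span the cotangent space;
\item $2t_{ab}\neq t_at_b$ whenever $a,b\in\mathcal C$ meet once;
\item $h(a_1,b_1)$ has a non-zero differential.
\end{itemize}
They define an open subscheme $\Omega$ of $\Hom(\pi_1(\Sigma),\SL_2)$ over $\Z[1/2]$, and they imply the hypotheses of Proposition~\ref{pro:criterion}.

In characteristic $0$, each condition holds on a non-empty open set. For the spanning condition, this is because the $t_c$ generate the trace algebra. For the others, it is because a pair of curves that meet once can be mapped to any pair $(A,A')$ of elements of $\SL_2$: send a second handle to $(A',A)$ and the remaining handles to the identity.

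The variety $\Hom(\pi_1(\Sigma),\SL_2)_\Q$ is geometrically irreducible~\cite{RBC}, so $\Omega_\Q$ is dense in it. By the Lang--Weil estimates, the proportion of $\F_p$-points outside $\Omega$ is $O(1/p)$.
\end{proof}

\section{An open question}

For $n\geq p$, Theorem~A gives the size of $\Gamma_n^0$ up to an error of lower order, but it does not identify this group inside $W_n$. Equation~\eqref{eq:leading} provides a set of leading terms that do occur in the monodromy group, and Section~\ref{sec:hilbert} provides invariants that this group must preserve. We do not know whether either list is complete.

\begin{que}
Assume that $G_{\bar\rho}$ is rich, and let $G^0$ be the stabilizer given by Lemma~\ref{lem:basepoint}. Consider the elements of $G^0$ that are tangent to the identity. Are their leading terms exactly the Hamiltonian fields of the homogeneous $\Z_p$-linear combinations of the monomials $p^{e(I)}x^I$?
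\end{que}

\appendix
\section{The Lie ring generated by cubic forms}

The next lemma is an integral version of a familiar property of the Hamiltonian Lie algebras of Kostrikin and Shafarevich~\cite{KS}. We use the standard Poisson bracket on $\Z_p[x_1,\dots,x_{2d}]$, so the variables come in $d$ conjugate pairs.

\begin{lem}\label{lem:lie}
Let $p\geq5$. Let $\Lambda$ be a $\Z_p$-submodule of $\Z_p[x_1,\dots,x_{2d}]$ that contains the cubic forms and is stable under the bracket. Then $\Lambda$ contains $p^{e(I)}x^I$ for all $|I|\geq3$.
\end{lem}

\begin{proof}
We argue by induction on $m=|I|$, so let $m\geq4$. By induction, $\Lambda$ contains every monomial of degree between $3$ and $m-1$ that has an exponent not congruent to $-1$ modulo $p$. This applies in particular when a variable is missing.

Choose a conjugate pair $(u,v)$ and write $x^I=u^av^bf$, where $f$ is a monomial of degree $k$ in the other variables.

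\smallskip
$\bullet$ Suppose that $a+b\geq2$. We show that $p^jx^I\in\Lambda$, where $j$ is the minimum of $\val(a+1)$ and $\val(b+1)$. By symmetry, we may assume that $j=\val(b+1)$, and that $a\geq b$ if the two valuations are equal.

Set $c=\max(1,3-k)$. Then $a+1\geq c$. Indeed, otherwise $a\leq1$ and $k\leq1$; then both valuations vanish and $b\geq2>a$, which is excluded. We have
\[
\{u^cf,\;u^{a+1-c}v^{b+1}\}=c\,(b+1)\,x^I .
\]
Both entries have degree at least $3$, and their degrees add up to $m+2$. So both degrees are less than $m$. The first entry does not involve $v$, so it is in $\Lambda$. The second is in $\Lambda$ if $d\geq2$, because a variable is missing. If $d=1$, then $c=3$, and the second entry is in $\Lambda$ unless $(a,b)\equiv(1,-2)\pmod p$. In this last case we use instead
\[
\{u^2v,\;u^{a-1}v^b\}=(2b-a+1)\,x^I .
\]
The coefficient is congruent to $-4$, and $u^{a-1}v^b\in\Lambda$ because $a-1\equiv0$.

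\smallskip
$\bullet$ Suppose that $a+b\leq1$. We show that $x^I\in\Lambda$. We may assume that $b=0$. Write $f=f_1f_2$ with $\deg f_2=2$. Then
\[
\{u^{a+1}f_1,\;vf_2\}=(a+1)\,x^I+u^{a+1}v\,\{f_1,f_2\}.
\]
The first entry has degree $m-1$ and does not involve $v$, and the second is cubic. So the left-hand side is in $\Lambda$. The last term is a combination of monomials of degree $m$ with exponents $(a+1,1)$ in $(u,v)$. They are in $\Lambda$ by the first case, with $j=0$. Hence $x^I\in\Lambda$.

\smallskip
To conclude, apply these two cases to a pair $(u,v)$ at which the minimum defining $e(I)$ is attained.
\end{proof}

\end{document}
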